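\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{MainThm}{Main Theorem}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\D{\Delta}
\def\G{\Gamma}
\def\e{\epsilon}
\def\l{\lambda}
\def\t{\tau}
\def\<{\langle}
\def\>{\rangle}
\def\ox{\otimes}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title{On deficiency indices of quantized mirror curves\\ and of the real quantum torus}
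\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symmetric operators $O=\sum c_v e^{v_1x+v_2p}$ on $L^2(\R)$, where $[x,p]=i\hbar$. This class contains the quantized mirror curves of toric Calabi--Yau threefolds and the symmetric elements of the real quantum torus. We decide when $O$ is essentially self-adjoint, and compute both deficiency indices, for arbitrary real coefficients, every two-dimensional Newton polygon and every $\hbar>0$. The indices count the zeros of the edge polynomials in explicit strips. In particular, no quantized mirror curve is essentially self-adjoint for $\hbar>2\pi$, while the operator of local $\mathbb P^2$ is essentially self-adjoint exactly for $\hbar\le 2\pi$. We also show that all self-adjoint extensions of a quantized mirror curve have trace class resolvent, whatever the signs of the coefficients.
\end{abstract}

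{\small \textbf{Keywords.} Quantum torus, quantum curves, functional-difference operators, deficiency indices, Newton polygon}

\tableofcontents

\section{Introduction}\label{sec:intro}
The \emph{real quantum torus} is the $*$-algebra generated by two invertible symmetric elements $U,V$ with $UV=e^{i\hbar}VU$. Its basic representation is $U=e^x$, $V=e^p$ on $L^2(\R)$, and its well-behaved representations were studied by Schm\"udgen \cite{S1,S2}. Every monomial acts by a multiple of a positive self-adjoint operator. A sum of monomials, however, is a difference operator with imaginary shifts and unbounded coefficients. The first question about a symmetric sum is whether it is essentially self-adjoint and, if it is not, what its deficiency indices are.

The answer is known in special cases. Operators with a single shift, such as $e^x\pm e^p$, were analyzed by Schm\"udgen \cite{S1} and Woronowicz \cite{W}, and the outcome already depends on the sign. The operator $e^x+e^{-x}+e^p$, which is the geodesic length operator of quantum Teichm\"uller theory and arises from the Casimir of the modular double, was diagonalized by Kashaev \cite{K} and by Takhtajan and Faddeev \cite{TF}. These works rely on the explicit solution of a first order difference equation, or on explicit eigenfunctions.

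Operators with an arbitrary Newton polygon became important through the correspondence between topological strings and spectral theory \cite{GHM,CGM}. There one quantizes the mirror curve of a toric Calabi--Yau threefold, for instance
\[
O_{\mathbb P^2}=e^x+e^p+e^{-x-p},
\]
and conjectures a formula for its spectral determinant at every $\hbar>0$. Kashaev and Mari\~no \cite{KM} and Laptev, Schimmer and Takhtajan \cite{LST} proved for several families that the operator has a trace class inverse. The former construct the inverse from the quantum dilogarithm, and the latter use the Friedrichs extension. Both therefore work with a particular self-adjoint realization. To our knowledge it has remained open whether this realization is the only one, and no formula for the deficiency indices was available for general polygons.

In this paper we solve the problem in general. We allow real exponents and matrix coefficients, since this requires no extra work. Let
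\begin{equation}\label{O}
O=\sum_{v\in S}e^{v_1x+v_2p}\ox c_v\qquad\text{on } L^2(\R)\ox\C^d,
\end{equation}
where $S\subset\R^2$ is finite and the $c_v$ are nonzero Hermitian matrices. Let $\D$ be the convex hull of $S\cup\{0\}$. We assume throughout that
\begin{equation}\label{hyp}
\D\text{ has nonempty interior, and $c_v$ is invertible at every vertex $v\neq0$ of $\D$.}
\end{equation}
For $d=1$ the second condition is automatic, and the first only excludes functions of a single self-adjoint operator.

Call an edge $E=[v,v']$ of $\D$ \emph{outer} if it does not contain $0$. For such an edge put
\[
F_E(s)=\sum_{0\le t\le1}c_{v+t(v'-v)}\,e^{ts},\qquad \theta_E=\hbar\cdot\operatorname{Area}(0,v,v'),
\]
where $c_u=0$ for $u\notin S$. If $0$ lies on the boundary of $\D$, the remaining edges form an arc, which runs counterclockwise from a vertex $a$ to a vertex $b$. We then set
\[
\delta=\tfrac12(\sig c_a-\sig c_b),
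\]
where $\sig$ is the number of positive minus the number of negative eigenvalues. If $0$ is an interior point we set $\delta=0$. Our main result is the following (Theorem \ref{main}).

\begin{MainThm}
Let $N$ be the total number of zeros, with multiplicity, of the functions $\det F_E(s)$ in the open strips $|\im s|<\theta_E$, where $E$ runs over the outer edges. Consider $O$ on the span of the Gaussians, or on the intersection of the domains of its terms. Then
\[
n_\pm:=\dim\ker(O^*\mp i)=\frac{N\mp\delta}{2}.
\]
In particular, $O$ is essentially self-adjoint if and only if $N=0$.
\end{MainThm}

For example, $O_{\mathbb P^2}$ has $n_+=n_-=3\lceil\frac{\hbar}{4\pi}-\frac12\rceil$. Thus the value $\hbar=2\pi$, the maximally supersymmetric point of \cite{GHM}, is exactly the threshold of essential self-adjointness. Beyond it the conjectures of \cite{GHM} concern one member of a family of self-adjoint operators parametrized by a unitary group. We also prove that all members of such a family have trace class resolvent (Corollary \ref{trace}). When the functions $\det F_E$ have no real zeros we single out a canonical member, without any positivity assumption (Corollary \ref{canon}).

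The proof does not solve any difference equation. Far out in phase space, in the direction normal to an edge, $O$ is close to an explicit operator built from $F_E$, and the edges together form a closed loop of symbols. We compute the index of $O-\l$ between weighted spaces as a winding number. A division argument then shows that every $L^2$ solution belongs to a weighted space, including at the critical values of $\hbar$, where a zero lies on the boundary of a strip. The techniques have well-known antecedents. The description of operators by their coherent state matrices goes back to Sj\"ostrand and Gr\"ochenig \cite{Sj,Gr}. The index argument is of the type used by Cordes and Herman \cite{CH}. The counting of roots in a strip parallels the theory of operators on manifolds with cylindrical ends or conical points \cite{LM,Le}.

The paper is organized as follows. Section \ref{sec:prelim} sets up the weighted spaces and an operator calculus adapted to exponential weights. Section \ref{sec:index} proves an index theorem for operators whose symbol lives on the boundary of a polygon. The Main Theorem is proved in Section \ref{sec:main} and applied to mirror curves in Section \ref{sec:mirror}. Section \ref{sec:higher} contains remarks on several degrees of freedom.

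\section{Preliminaries}\label{sec:prelim}
\subsection{The Weyl pair and coherent states}
Let $x$ be multiplication by the variable and $p=-i\hbar\,d/dx$. For $u,v\in\R^2$ write
\[
u\wedge v=u_1v_2-u_2v_1,\qquad \hat u=u_1x+u_2p,\qquad e_u=\exp\hat u,
\]
so that $[\hat u,\hat v]=i\hbar\,u\wedge v$. We write $L^2$ for $L^2(\R)\ox\C^d$ and suppress the factor $\C^d$ when possible. Inner products are linear in the second argument. Let $\cD$ be the span of the functions $t^ke^{-\alpha t^2+\beta t}$ with $k\in\Z_{\ge0}$, $\alpha>0$, $\beta\in\C$.

For $z\in\R^2$ let
\[
\gamma_z(t)=(\pi\hbar)^{-1/4}\exp\Big(-\frac{(t-z_1)^2}{2\hbar}+\frac{iz_2(t-z_1/2)}{\hbar}\Big),\qquad d\mu=\frac{dz}{2\pi\hbar}.
\]
We use the following standard facts \cite{Fo}. The map $f\mapsto f(z):=\<\gamma_z,f\>$ is an isometry of $L^2$ into $L^2(\R^2,d\mu)$. The projection $K$ onto its range has kernel $\<\gamma_z,\gamma_{z'}\>$, of modulus $e^{-|z-z'|^2/4\hbar}$. Finally:
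\begin{quote}
$(*)$ For $u\ne0$, the image of $|f(z)|^2d\mu$ under $z\mapsto\<u,z\>$ is the spectral measure of $\hat u$ in the vector $f$, convolved with the centered Gaussian of variance $\hbar|u|^2/2$.
\end{quote}

\begin{Def}
A \emph{weight} is a function $w=e^k$ with $k:\R^2\to\R$ Lipschitz. We put
\[
\cH(w)=\{f:\R^2\to\C^d\ :\ wf\in L^2(d\mu),\ Kf=f\},\qquad \cG=\bigcap_w\cH(w).
\]
\end{Def}

Thus $\cH(1)=L^2$ and $\cD\subset\cG$. The projection $K$ is bounded on every weighted $L^2$ space, and it maps compactly supported functions into $\cG$. Hence $\cG$ is dense in $\cH(w)$, and the pairing of $L^2(d\mu)$ identifies the dual of $\cH(w)$ with $\cH(1/w)$. By $(*)$, for $f\in L^2$,
\begin{equation}\label{dom}
f\in\Dom(e_u)\iff f\in\cH(e^{\<u,z\>}).
\end{equation}

\subsection{Operators with exponential weights}
\begin{Def}
For a weight $m$, let $\Psi(m)$ be the space of integral operators $A=KAK$ whose kernels satisfy
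\[
|A(z,z')|\le C_M\,m(z)\,e^{-M|z-z'|}\qquad\text{for every }M>0.
\]
\end{Def}

Since $w(z)\le w(z')e^{L|z-z'|}$ for a weight $w$ and some $L$, Schur's test shows that $A\in\Psi(m)$ is bounded from $\cH(w)$ to $\cH(w/m)$ for every $w$. For the same reason $\Psi(m)$ is stable under adjoints and $\Psi(m)\Psi(m')\subset\Psi(mm')$. For $c>0$, the elements of $\Psi(e^{-c|z|})$ are Hilbert--Schmidt on every $\cH(w)$.

The Weyl quantization $\Op(a)$ of a symbol $a$ has the kernel
\begin{equation}\label{weyl}
\Op(a)(z,z')=\frac{\omega(z,z')}{\pi\hbar}\int_{\R^2}a\Big(\frac{z+z'}2+\zeta\Big)\exp\Big(\frac{-\zeta\cdot\zeta+i\,\zeta\wedge(z'-z)}{\hbar}\Big)d\zeta,
\end{equation}
where $|\omega|=1$. We say that $a$ is \emph{of order $m$} if it is entire on $\C^2$ and $|a(z+iy)|\le C_R\,m(z)$ for $z,y\in\R^2$, $|y|\le R$ and every $R$.

\begin{Lem}\label{opw}
If $a$ is of order $m$, then $\Op(a)\in\Psi(m)$.
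\end{Lem}
\begin{proof}
Shift the contour in \eqref{weyl} to $\zeta+iy$, where $|y|=R$ and $y\wedge(z'-z)=R|z-z'|$. This gives the bound
\[
C_R\,e^{-R|z-z'|/\hbar}\int m\Big(\frac{z+z'}2+\zeta\Big)e^{-|\zeta|^2/\hbar}d\zeta\le C_R'\,m(z)\,e^{(L-R/\hbar)|z-z'|},
\]
and $R$ is arbitrary.
\end{proof}

Let $g$ be entire, with $|g(s)|\le C_Re^{L|\re s|}$ on each strip $|\im s|\le R$. The usual rules of the Weyl calculus give, on $\cG$,
\begin{equation}\label{rules}
\Op\big(e^{\<u,z\>}g(\<\t,z\>)\big)=e_{u/2}\,g(\hat\t)\,e_{u/2},\qquad e_u\,g(\hat\t)=g(\hat\t+i\hbar\,u\wedge\t)\,e_u .
\end{equation}
To check them one may assume that $\hat\t$ is a multiple of $x$. Then $e_u$ is an imaginary translation times an exponential, and the elements of $\cG$ are entire functions that decay faster than any exponential in horizontal strips.

\subsection{Comparison in a cone}
\begin{Def}
Let $U\subset\R^2\setminus\{0\}$ be an open cone, and let $A,B$ each belong to some class $\Psi(\cdot)$. We write $A\sim_mB$ on $U$ if every ray of $U$ has a conic neighbourhood $\G$ and a constant $c>0$ such that
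\[
|A(z,z')-B(z,z')|\le C_M\,m(z)\,e^{-c|z|-M|z-z'|}\qquad(z\in\G,\ z'\in\R^2)
\]
for every $M$. We omit the subscript when $m=1$.
\end{Def}

\begin{Lem}\label{local}
\begin{itemize}
\item[(1)] Let $a,b$ be symbols of some orders. Suppose that near each ray of $U$ we have $|(a-b)(z+iy)|\le C_R\,m(z)e^{-c|z|}$ for $|y|\le R$, with $c>0$ independent of $R$. Then $\Op(a)\sim_m\Op(b)$ on $U$.
\item[(2)] Let $A\in\Psi(m_1)$ and $B\in\Psi(m_2)$. If $A\sim_{m_1}A'$ and $B\sim_{m_2}B'$ on $U$, then $AB\sim_{m_1m_2}A'B'$ on $U$.
\item[(3)] If $A\sim_m0$ on $\R^2\setminus\{0\}$, then $A\in\Psi(me^{-c|z|})$ for some $c>0$.
\end{itemize}
\end{Lem}
\begin{proof}
Fix a ray of $U$. Choose a conic neighbourhood $\G$ and $\eta\in(0,\frac12)$ so small that, for $z\in\G$, the disc of radius $2\eta|z|$ around $z$ lies in the cone where the hypothesis holds.

(1) If $|z-z'|\ge\eta|z|$, use Lemma \ref{opw} for $a$ and $b$ separately: the factor $e^{-M|z-z'|}$ with large $M$ absorbs any exponential in $|z|$. Otherwise shift the contour as in that lemma. On $|\zeta|\le\eta|z|$ the hypothesis applies, and on $|\zeta|\ge\eta|z|$ the Gaussian absorbs any exponential in $|z|$.

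(2) Write $AB-A'B'=(A-A')B+A'(B-B')$. The first term is estimated directly. In the second, let $y$ be the intermediate variable. For $|y-z|\le\eta|z|$ the hypothesis on $B-B'$ applies at $y$, and $|A'(z,y)|\le C_Mm_1(z)e^{-M|z-y|}$ because $z\in\G$. For $|y-z|\ge\eta|z|$ the off-diagonal decay of $A'$ absorbs any exponential in $|z|$.

(3) follows from the compactness of the set of rays.
\end{proof}

\section{An index theorem on the boundary of a polygon}\label{sec:index}
From now on $v_1,\dots,v_r$ denote the vertices of $\D$ in counterclockwise order, with indices in $\Z/r$. Put
\[
E_j=[v_j,v_{j+1}],\qquad \t_j=v_{j+1}-v_j,\qquad \theta_j=\tfrac{\hbar}{2}\,v_j\wedge\t_j\ge0 .
\]
Then $\theta_j>0$ exactly when $E_j$ is outer, and in that case $\theta_j=\theta_{E_j}$. Let
\[
h(z)=\max_{v\in\D}\<v,z\>\ge0,\qquad m=e^{h}.
\]
Let $U_j$ be the open cone of those $z$ for which this maximum is attained only on $E_j$. It consists of the outer normal ray of $E_j$ and the open normal cones of the vertices $v_j$ and $v_{j+1}$. The cones $U_j$ cover $\R^2\setminus\{0\}$, and
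\begin{equation}\label{hlocal}
h(z)=\<v_j,z\>+\max(\<\t_j,z\>,0)\qquad(z\in U_j).
\end{equation}
On the open normal cone of $v_j$ we have $\<\t_{j-1},z\>>0>\<\t_j,z\>$.

\subsection{Edge symbols}
\begin{Def}
An \emph{edge symbol} is a tuple $q=(q_j)$ of continuous $d\times d$ matrix functions on $[-\infty,\infty]$ with $q_j(+\infty)=q_{j+1}(-\infty)$. It is \emph{regular} if each $q_j$ is entire and, for some $c>0$,
\[
q_j(s)-q_j(\pm\infty)=O(e^{-c|s|})\qquad(\re s\to\pm\infty)
\]
in every horizontal strip. An operator $A\in\Psi(1)$ \emph{has the regular symbol $q$} if $A\sim q_j(\hat\t_j)$ on $U_j$ for all $j$.
\end{Def}

Edge symbols form the algebra of continuous matrix functions on a circle. The regular ones form a subalgebra. It is dense, as one sees by convolving with Gaussians the symbols that are constant near $\pm\infty$. By Lemma \ref{local}(1), a regular symbol satisfies
\begin{equation}\label{vertex}
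q_{j-1}(\hat\t_{j-1})\sim q_j(-\infty)\sim q_j(\hat\t_j)\quad\text{on the open normal cone of }v_j.
\end{equation}

Choose one ray in each of these $r$ open cones. The rays divide the plane into closed sectors $\G_j\subset U_j\cup\{0\}$, and the interior of $\G_j$ contains the normal ray of $E_j$. Put
\[
\chi_j=\int_{\G_j}\gamma_z\<\gamma_z,\cdot\,\>\,d\mu(z).
\]
Then $0\le\chi_j\le1$ and $\sum\chi_j=1$. The Gaussian decay of $K$ shows that $\chi_j\in\Psi(1)$, that $\chi_j\sim1$ on the interior of $\G_j$, and that $\chi_j\sim0$ outside $\G_j$.

We write $[\arg g]$ for the increment of a continuous argument of a nonvanishing function $g$ along $\R$, from $-\infty$ to $+\infty$.

\begin{Thm}\label{index}
Suppose that $A$ has the regular symbol $q$, and that $q_j(s)$ is invertible for all $j$ and all $s\in[-\infty,\infty]$. Then $A$ is Fredholm on $L^2$, and
\[
\ind A=\frac1{2\pi}\sum_j[\arg\det q_j].
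\]
\end{Thm}
\begin{proof}
For an arbitrary edge symbol put $T(q)=\sum_k\chi_k\,q_k(\hat\t_k)$. Then $\|T(q)\|\le r\|q\|_\infty$.

If $q$ is regular, then $T(q)$ has symbol $q$. Indeed,
\[
T(q)-q_j(\hat\t_j)=\sum_{k\ne j}\chi_k\big(q_k(\hat\t_k)-q_j(\hat\t_j)\big).
\]
A ray of $U_j$ either lies outside $\G_k$, where $\chi_k\sim0$, or lies in $U_j\cap U_k$. In the second case it is in the open normal cone of a vertex common to $E_j$ and $E_k$, and \eqref{vertex} applies.

By Lemma \ref{local}(2) and (3), the operator $A-T(q)$ is compact, and so is $T(q)T(q')-T(qq')$ for regular $q,q'$. By density the latter holds for all edge symbols. Hence $T(q)$ is Fredholm when $q$ is invertible, and its index is invariant under homotopy and additive under products. A loop in $GL_d(\C)$ is determined up to homotopy by the winding number of its determinant. It is therefore enough to show that $\ind T(q)=1$ when
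\[
d=1,\qquad q_1(s)=\frac{s-i}{s+i},\qquad q_j=1\quad(j\ne1),
\]
since $[\arg q_1]=2\pi$.

Here $T(q)=1+\chi_1g(\hat\t_1)$ with $g=q_1-1\in C_0(\R)$. Choose $u$ with $u\wedge\t_1=1$. Define $\chi'$ in the same way as $\chi_1$, but with the half-plane $\<u,z\>>0$ in place of $\G_1$. The line $\<\t_1,z\>=0$ consists of two rays. The outer normal ray of $E_1$ is interior to both $\G_1$ and the half-plane, and the opposite ray is exterior to both. So $(\chi_1-\chi')g_0(\hat\t_1)\sim0$ everywhere if $g_0$ is a Gaussian, and this operator is compact. Gaussians span a dense subspace of $C_0(\R)$, so $(\chi_1-\chi')g(\hat\t_1)$ is compact too.

By $(*)$, $\chi'=k(\hat u)$, where $k$ is a bounded function with $k(-\infty)=0$ and $k(+\infty)=1$. As $[\hat u,\hat\t_1]=i\hbar$, we may take $\hat u=x$ and $\hat\t_1=p$. Let $\Pi$ be the projection onto $L^2(\R_+)$. The operator $(k(x)-\Pi)g(p)$ is compact, because both factors are given by bounded functions vanishing at infinity. Thus $T(q)$ has the same index as $1+\Pi g(p)$, and hence as the Wiener--Hopf operator $\Pi q_1(p)\Pi$ on $L^2(\R_+)$:
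\[
f\longmapsto f(t)-\frac2\hbar\int_t^\infty e^{(t-t')/\hbar}f(t')\,dt'.
\]
This is the adjoint of the shift of the Laguerre basis. It is onto and its kernel is spanned by $e^{-t/\hbar}$, so its index is $1$.
\end{proof}

\subsection{Changing the weight}
Let $G$ be the standard Gaussian density on $\R^2$. Put
\[
\varphi=h*G,\qquad \rho_j(s)=\int\max(s-\<\t_j,\zeta\>,0)\,G(\zeta)\,d\zeta .
\]
Both functions are real on real arguments and extend to entire functions. Since $h$ is Lipschitz, $|\varphi(z+iy)-h(z)|\le C_R$ for $|y|\le R$. In horizontal strips, $\rho_j(s)\to0$ as $\re s\to-\infty$ and $\rho_j(s)-s\to0$ as $\re s\to+\infty$, both at a Gaussian rate. By \eqref{hlocal}, near each ray of $U_j$ and for $|y|\le R$,
\[
\varphi(z+iy)=\<v_j,z+iy\>+\rho_j(\<\t_j,z+iy\>)+O(e^{-c|z|^2}).
\]
For $\alpha\in\R$ define $R_\alpha=\Op(e^{-\alpha\varphi})\in\Psi(m^{-\alpha})$. Lemma \ref{local}(1) and \eqref{rules} give
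\begin{equation}\label{Rmodel}
R_\alpha\sim_{m^{-\alpha}}e_{-\alpha v_j/2}\;e^{-\alpha\rho_j(\hat\t_j)}\;e_{-\alpha v_j/2}\qquad\text{on }U_j .
\end{equation}

\begin{Lem}\label{R}
For every weight $w$, the operator $R_\alpha:\cH(w)\to\cH(wm^\alpha)$ is Fredholm of index $0$.
\end{Lem}
\begin{proof}
The right hand sides of \eqref{Rmodel} for $\alpha$ and $-\alpha$ are inverse to each other. By Lemma \ref{local}, both $R_\alpha R_{-\alpha}-1$ and $R_{-\alpha}R_\alpha-1$ lie in $\Psi(e^{-c|z|})$ for some $c>0$. Hence $R_\alpha$ is Fredholm.

If $f\in\cH(w)$ and $R_\alpha f=0$, then $f=(1-R_{-\alpha}R_\alpha)f\in\cH(we^{c|z|})$. Iterating, we get $f\in\cG$. So the null space of $R_\alpha$ does not depend on $w$. The symbol of $R_\alpha$ is real, so the adjoint map is $R_\alpha:\cH(w^{-1}m^{-\alpha})\to\cH(w^{-1})$. It has the same null space, and the index is $0$.
\end{proof}

\section{Deficiency indices}\label{sec:main}
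The operator \eqref{O} is the quantization of $\sum c_ve^{\<v,z\>}$. It therefore defines an element of $\Psi(m)$ with Hermitian kernel, again denoted $O$, which acts on all the spaces $\cH(w)$. By \eqref{dom},
\[
\cH(m)=\bigcap_{v\in S}\Dom(e_v).
\]

\begin{Lem}\label{adj}
The restrictions of $O$ to $\cD$ and to $\cH(m)$ have the same adjoint $O^*$, namely the restriction of $O$ to $\{f\in L^2:Of\in L^2\}$.
\end{Lem}
\begin{proof}
For $f\in L^2$ we have $(Of)(z)=\<O\gamma_z,f\>$, and $\gamma_z\in\cD$. So if $f$ is in the domain of the adjoint of $O|_\cD$, with image $g$, then $Of=g$. Conversely, if $Of=g\in L^2$, then $\<Of',f\>=\<f',g\>$ for all $f'\in\cH(m)$, by Fubini's theorem.
\end{proof}

Fix $\l\in\C\setminus\R$. Let $F_j$ be defined like $F_{E_j}$, but with $c_0$ replaced by $c_0-\l$, and now for all edges. On outer edges this replacement has no effect. By \eqref{hyp}, the coefficients of $O-\l$ at all the vertices of $\D$ are invertible.

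\subsection{The index of $O-\l$}
\begin{Lem}\label{symbol}
For $0\le\e\le\frac12$, the operator $A_\e=R_{1-\e}(O-\l)R_\e\in\Psi(1)$ has the regular symbol
\begin{equation}\label{q}
q_j(s)=F_j(s-i\beta_j)\,\exp\big(-(1-\e)\rho_j(s-i(1-\e)\theta_j)-\e\rho_j(s+i\e\theta_j)\big),
\end{equation}
where $\beta_j=(1-2\e)\theta_j$. The values $q_j(-\infty)$ and $q_j(+\infty)$ are the coefficients of $O-\l$ at $v_j$ and $v_{j+1}$.
\end{Lem}
\begin{proof}
If $v\in\D\setminus E_j$, then $\<v,z\>\le h(z)-c|z|$ near each ray of $U_j$. Hence
\[
O-\l\sim_m e_{v_j/2}\,F_j(\hat\t_j)\,e_{v_j/2}\qquad\text{on }U_j .
\]
Multiply this by the two expressions \eqref{Rmodel}, using Lemma \ref{local}(2), and move all the exponentials to the right. By \eqref{rules}, moving $e_{\kappa v_j}$ past a function of $\hat\t_j$ shifts its argument by $2i\kappa\theta_j$. The three functions are passed with $\kappa=-\frac{1-\e}2$, $\kappa=\e-\frac12$ and $\kappa=\frac\e2$, and the exponentials cancel at the end. This gives \eqref{q}.

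As $\re s\to-\infty$, the exponent in \eqref{q} tends to $0$. As $\re s\to+\infty$, it equals
\begin{equation}\label{expo}
-s+i\theta_j\big((1-\e)^2-\e^2\big)+o(1)=-(s-i\beta_j)+o(1).
\end{equation}
The errors decay at a Gaussian rate, and the remaining assertions follow.
\end{proof}

For an outer edge, let $N_j(\beta)$ be the number of zeros of $\det F_j$ in $|\im s|<\beta$, with multiplicity. It is finite: $\det F_j(s)$ tends to $\det c_{v_j}$ as $\re s\to-\infty$, and is asymptotic to $e^{ds}\det c_{v_{j+1}}$ as $\re s\to+\infty$.

\begin{Prop}\label{weighted}
Let $0\le\e\le\frac12$. Suppose that, for each outer edge, $\det F_j$ has no zero on the lines $|\im s|=\beta_j$. Then $O-\l:\cH(m^\e)\to\cH(m^{\e-1})$ is onto, and its null space has dimension
\[
\frac12\Big(\sum_{E_j\text{ outer}}N_j(\beta_j)-\delta\,\sgn\im\l\Big).
\]
\end{Prop}
\begin{proof}
We first compute $[\arg\det q_j]$ for the symbol \eqref{q}.

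\emph{Outer edges.} Put $D=\det F_j$. The coefficients are Hermitian, so $D(\bar s)=\overline{D(s)}$. Apply the argument principle to a long rectangle in the strip $|\im s|\le\beta_j$. The two horizontal sides contribute equally, and in the limit the left side contributes $0$ and the right side $2d\beta_j$. Hence
\[
2\pi N_j(\beta_j)=2\,[\arg D(\,\cdot-i\beta_j)]+2d\beta_j .
\]
This also holds, trivially, when $\beta_j=0$. By \eqref{expo}, the exponential factor in \eqref{q} contributes $d\beta_j$ to $[\arg\det q_j]$. Therefore $[\arg\det q_j]=\pi N_j(\beta_j)$.

\emph{Edges containing $0$.} Here $\theta_j=0$. For real $s$ we have $q_j(s)=\kappa(s)(B(s)-\l)$, with $\kappa(s)>0$ and $B(s)$ Hermitian. So $q_j(s)$ is invertible. If there are two such edges, $B$ tends to $c_0$ at their common vertex $0$. Thus $B$ is a single continuous path along the arc from $a$ to $b$. At the two ends its eigenvalues tend to $\pm\infty$, with the signs of the eigenvalues of $c_a$ and of $c_b$ respectively.

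Suppose that $\im\l>0$. The eigenvalues of $B-\l$ then have arguments in $(-\pi,0)$, and the sum of these arguments is a continuous argument of $\det(B-\l)$. It runs from $-\frac\pi2(d-\sig c_a)$ to $-\frac\pi2(d-\sig c_b)$. The total increment along the arc is thus $-\pi\delta$. For $\im\l<0$ it is $+\pi\delta$.

By Theorem \ref{index}, $A_\e$ is Fredholm, and its index is the number in the statement. By Lemma \ref{R}, the same is true of $O-\l:\cH(m^\e)\to\cH(m^{\e-1})$.

It remains to show that the cokernel vanishes. It is dual to the null space of $O-\bar\l$ on $\cH(m^{1-\e})$, and $\cH(m^{1-\e})\subset\cH(m^{1/2})$. For $f\in\cH(m^{1/2})$ we have $Of\in\cH(m^{-1/2})$, so $\<f,Of\>$ is defined. It is real, by density of $\cG$. Hence $Of=\bar\l f$ implies $\im\l\,\|f\|^2=0$, and $f=0$.
\end{proof}

\subsection{Regularity of square integrable solutions}
Proposition \ref{weighted} does not apply with $\e=0$ when a zero lies on the boundary of a strip. The next two statements cover this case as well.

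\begin{Lem}\label{division}
Let $\t\ne0$ and $c>0$. Let $q$ be an entire matrix function that tends to invertible limits as $\re s\to\pm\infty$, uniformly in horizontal strips. There is $c'>0$ such that
\[
f\in L^2,\quad q(\hat\t)f\in\cH(e^{c|z|})\quad\Longrightarrow\quad f\in\cH(e^{c'|z|}).
\]
\end{Lem}
\begin{proof}
Choose $u$ with $\t\wedge u=1$, and pass to the representation in which $\hat\t=x$ and $\hat u=p$. By \eqref{dom}, membership in $\cH(e^{c|z|})$ and membership in $\Dom(e^{c|x|})\cap\Dom(e^{c|p|})$ imply each other, after multiplying $c$ by a fixed constant.

Put $g=qf$. Then $e^{c_1|t|}g(t)\in L^2$. By the Paley--Wiener theorem, $g$ also extends to a function in the Hardy space $H^2$ of a strip $|\im t|<c_1$. Here $c_1>0$ depends only on $c,\t,u$ and $\hbar$.

Choose $0<c_2<c_1$ such that all the zeros of $\det q$ in $|\im t|\le c_2$ are real. They are finite in number, and $q^{-1}$ is bounded on this strip outside a compact set. The meromorphic function $q^{-1}g$ agrees on $\R$ with $f\in L^2$, so it has no real poles. It is therefore holomorphic on the closed strip and belongs to its Hardy space. Moreover $e^{c_1|t|}f(t)\in L^2$. The converse part of the Paley--Wiener theorem finishes the proof.
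\end{proof}

\begin{Prop}\label{regular}
There is $c>0$ such that $\ker(O^*-\l)\subset\cH(e^{c|z|})$. If $0$ is an interior point of $\D$, there is $c>0$ such that $\Dom(O^*)\subset\cH(e^{c|z|})$.
\end{Prop}
\begin{proof}
Let $q$ be the symbol of $A_0=R_1(O-\l)$, and put
\[
B_j=q_j(\hat\t_j)\chi_j-\chi_jA_0 .
\]
We claim that $B_j\sim0$ everywhere. Outside $\G_j$ this holds because $\chi_j\sim0$. On the interior of $\G_j$ it holds because $\chi_j\sim1$ and $A_0\sim q_j(\hat\t_j)$. Near a boundary ray of $\G_j$, both $A_0$ and $q_j(\hat\t_j)$ are equivalent to the same constant matrix, by \eqref{vertex}, and this matrix commutes with $\chi_j$. So $B_j\in\Psi(e^{-c_0|z|})$ for some $c_0>0$.

Let $f\in\Dom(O^*)$. Then $A_0f\in\cH(m)$, and $A_0f=0$ if $f\in\ker(O^*-\l)$. If $0$ is an interior point, then $m\ge e^{c_0|z|}$ after decreasing $c_0$. In both cases of the proposition,
\[
q_j(\hat\t_j)\chi_jf=\chi_jA_0f+B_jf\in\cH(e^{c_0|z|}).
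\]
Apply Lemma \ref{division} to each $\chi_jf$ and sum over $j$.
\end{proof}

\subsection{The formula for the indices}
\begin{Thm}\label{main}
Assume \eqref{hyp}, and let $N=\sum_{E_j\text{ outer}}N_j(\theta_j)$. For every non-real $\l$,
\[
\dim\ker(O^*-\l)=\frac{N-\delta\,\sgn\im\l}{2}.
\]
Thus $O$ has self-adjoint extensions if and only if $\delta=0$, and it is essentially self-adjoint if and only if $N=0$.
\end{Thm}
\begin{proof}
Let $c$ be as in Proposition \ref{regular}. Choose $0<\e<\frac12$ so small that $\e h(z)\le c|z|$, and that for each outer edge $\det F_j$ has no zero with $(1-2\e)\theta_j\le|\im s|<\theta_j$. Then
\[
\ker(O^*-\l)\subset\cH(e^{c|z|})\subset\cH(m^\e)\subset L^2 .
\]
By Lemma \ref{adj}, $\ker(O^*-\l)$ is therefore exactly the null space of $O-\l$ on $\cH(m^\e)$. Since $N_j(\beta_j)=N_j(\theta_j)$, Proposition \ref{weighted} gives its dimension. The last assertion follows from $n_--n_+=\delta$ and $n_++n_-=N$.
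\end{proof}

\section{Quantized mirror curves}\label{sec:mirror}
\subsection{The threshold for essential self-adjointness}
Let $d=1$ and $S\subset\Z^2$, so that $O$ is a symmetric element of the real quantum torus. A quantized mirror curve is an operator of this kind for which $0$ is an interior point of $\D$.

Let $E$ be an outer edge of lattice length $\ell_E$, at lattice distance $h_E\ge1$ from the origin. Then $\theta_E=\hbar\ell_Eh_E/2$ and $F_E(s)=P_E(e^{s/\ell_E})$, where $P_E$ is the usual edge polynomial. It has degree $\ell_E$ and nonzero constant term. Theorem \ref{main} takes the following form.

\begin{Cor}\label{lattice}
With roots counted with multiplicity and $\arg w\in(-\pi,\pi]$,
\[
N=\sum_{E\text{ outer}}\ \sum_{P_E(w)=0}\#\Big\{k\in\Z:\ |\arg w+2\pi k|<\frac{\hbar h_E}2\Big\}.
\]
Hence $O$ is essentially self-adjoint if and only if
\[
\hbar\le\min_{E,\,w}\frac{2|\arg w|}{h_E}.
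\]
This never happens for $\hbar>2\pi$. At $\hbar=2\pi$ it happens if and only if every outer edge is at lattice distance $1$ and its polynomial has only negative roots.
\end{Cor}

Put $\nu(t)=\lceil\frac t{4\pi}-\frac12\rceil$ for $t>0$. A negative root contributes $2\nu(\hbar h_E)$ to $N$. So if $\D$ is reflexive with $B$ lattice points on its boundary, and all edge polynomials have only negative roots, then
\[
n_+=n_-=B\,\nu(\hbar).
\]

\begin{Ex}
Theorem \ref{main} gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
$O$ & $n_+=n_-$\\ \hline
$e^x+e^p+e^{-x-p}$ \ (local $\mathbb P^2$) & $3\nu(\hbar)$\\
$e^x+\kappa e^{-x}+e^p+e^{-p}$, $\kappa>0$ \ (local $\mathbb P^1\times\mathbb P^1$) & $4\nu(\hbar)$\\
$e^x+\kappa e^{-x}+e^p+e^{-p}$, $\kappa<0$ & $2\nu(\hbar)+2\lceil\frac\hbar{4\pi}\rceil-1$\\
$e^x+e^p+e^{-kx-lp}$, $k,l>0$ real & $\nu(\hbar)+\nu(k\hbar)+\nu(l\hbar)$\\
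$e^x+e^{-x}+e^p$ & $2\nu(\hbar)$\\
$e^x+e^p$ & $\nu(\hbar)$
\end{tabular}
\end{center}
For $e^x-e^p$ we have $\delta=-1$, and the indices are $n_+=\lceil\frac\hbar{4\pi}\rceil$ and $n_-=n_+-1$. The operator $e^x+e^p+e^{-2x-p}+\zeta e^{-x}$ of local $\mathbb F_2$, with $\zeta=2\cos\phi$ and $0\le\phi\le\pi$, is essentially self-adjoint exactly for $\hbar\le2(\pi-\phi)$. So positive coefficients do not guarantee essential self-adjointness even when $\hbar<2\pi$.
\end{Ex}

\subsection{Self-adjoint extensions}
We return to the general setting \eqref{O}, \eqref{hyp}.

\begin{Cor}\label{trace}
Suppose that $0$ is an interior point of $\D$. Then the self-adjoint extensions of $O$ are parametrized by the unitary group $U(N/2)$. The resolvent of each of them has singular values $s_k\le Ce^{-c\sqrt k}$, and in particular is of trace class.
\end{Cor}
\begin{proof}
The first statement is von Neumann's theorem, since $\delta=0$. By Proposition \ref{regular} and the closed graph theorem, the resolvent is bounded from $L^2$ to $\cH(e^{c_0|z|})$ for some $c_0>0$. The weight is radial, so the Hermite functions form an orthogonal basis of this space. For the $k$-th Hermite function, $t=|z|^2/2\hbar$ has the distribution $t^ke^{-t}dt/k!$, which gives mass at least $\frac12$ to $t\ge k$. Its squared norm in $\cH(e^{c_0|z|})$ is therefore at least $\frac12e^{2c_0\sqrt{2\hbar k}}$. This bounds the singular values of the inclusion into $L^2$.
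\end{proof}

\begin{Cor}\label{canon}
Suppose that $\det F_E$ has no real zero for any outer edge $E$. Then, for every $\hbar>0$, the restriction $O_c$ of $O$ to
\[
\{f\in\cH(m^{1/2}):Of\in L^2\}
\]
is self-adjoint. It is the only self-adjoint extension whose domain is contained in $\cH(m^{1/2})$. If all the $c_v$ are positive semidefinite, it is the Friedrichs extension.
\end{Cor}
\begin{proof}
The signature of $F_E(s)$ is constant for real $s$, so $\delta=0$. Proposition \ref{weighted} with $\e=\frac12$ shows that $O-\l:\cH(m^{1/2})\to\cH(m^{-1/2})$ is bijective for non-real $\l$. Thus $O_c$ is symmetric and $O_c-\l$ is onto $L^2$, so $O_c$ is self-adjoint. By Lemma \ref{adj}, a self-adjoint extension with domain in $\cH(m^{1/2})$ is a restriction of $O_c$, and hence equals it.

If the $c_v$ are positive semidefinite, the form norm of $O$ is given by $\|f\|^2+\sum_v\|c_v^{1/2}e_{v/2}f\|^2$. By \eqref{hyp} and $(*)$ it is equivalent to the norm of $\cH(m^{1/2})$. So the domain of the Friedrichs extension lies in this space.
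\end{proof}

\section{Remarks on higher rank}\label{sec:higher}
For $n$ Weyl pairs, the calculus of Section \ref{sec:prelim} is unchanged, and the Newton polygon becomes a polytope in $\R^{2n}$. Each proper face again gives a model for $O$ in the corresponding cone. We have used that in the plane every proper face is isotropic, so that the models are functions of a single self-adjoint operator. For $n\ge2$ a face can be non-isotropic. Its model is then itself a difference operator, with coefficients multiplied by phases depending on $\hbar$.

One cannot expect a finite count in general. For instance, an operator in the first Weyl pair with $n_+>0$ has an infinite deficiency index when it is regarded as an operator on $L^2(\R^2)$. It is natural to ask whether essential self-adjointness is still decided by the invertibility of the face operators over a range of weights. This would apply to the Hamiltonians of cluster integrable systems. We do not prove such a criterion here.

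\end{document}
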